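\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\p}{par}
\DeclareMathOperator{\col}{col}
\newcommand{\MPC}{\mathrm{MPC}}
\newcommand{\Link}{\textsc{Link}}
\newcommand{\Sq}{\textsc{Square}}
\newcommand{\Lift}{\textsc{Lift}}

\title{Log Diameter Connectivity by Sampling First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\MPC$ model of parallel computation, the input is spread over machines of sublinear memory, and the cost of an algorithm is its number of communication rounds. Andoni, Song, Stein, Wang and Zhong showed that the connected components of a graph with $n$ vertices, $m$ edges and diameter $D$ can be found in $O(\log D\cdot\log\log_{m/n}n)$ rounds with linear total memory, and faster with more memory.

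We give a {\bf short, self-contained proof} of their theorem. Every vertex draws a random level once, at the start. The algorithm then repeats three deterministic one-line steps until the graph stops changing. It has no phases, degree budgets, truncated neighborhoods or preprocessing for sparse graphs. The time bound holds because the weight of a path falls by a constant factor in each iteration, and the space bound is the second moment of a geometric random variable. The same proof gives the sharper $O(\log D+\log\log_{m/n}n)$ bound of Behnezhad et al., with constant success probability.
\end{abstract}

\section{Introduction}

The model of {\em Massively Parallel Computation} ($\MPC$) \cite{ksv10,gsz11,bks13} is the standard abstraction of systems such as MapReduce and Spark. A basic question is when it allows faster algorithms than the PRAM. The question is hardest for {\em fully scalable} algorithms, whose memory per machine may be any fixed power of the input size.

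For graph connectivity, $O(\log n)$ time is classical \cite{sv82}. Andoni, Song, Stein, Wang and Zhong \cite{asswz18} gave a fully scalable algorithm with time $O(\log D\cdot\log\log_{m/n}n)$, where $D$ bounds the diameter of every component. Behnezhad, Dhulipala, Esfandiari, {\L}\k{a}cki and Mirrokni \cite{bdelm19} replaced the product by a sum. Liu, Tarjan and Zhong \cite{ltz20} obtained both bounds on a PRAM, using hashing in place of sorting. Coy and Czumaj \cite{cc22} derandomized the algorithm of \cite{bdelm19}, and Fischer, Giliberti and Grunau \cite{fgg22} simplified the derandomization.

These algorithms share a plan. A vertex grows its neighborhood until it exhausts a budget. Leaders are then chosen to hit the large neighborhoods, and the space freed by contraction pays for larger budgets. Much of each proof is spent on keeping the budgets, the leaders and the available space consistent.

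In this work we {\bf choose all the leaders before looking at the graph}. A vertex grows its neighborhood until it meets a vertex of higher level. This is likely to happen while the neighborhood is small, so no budget is needed.

\subsection{The MPC model}

We use the parameterization of \cite{asswz18}.

\begin{definition}[$(\gamma,\delta)$-$\MPC$ model]
Let $\gamma\ge0$ and $\delta\in(0,1)$. An input of $N$ words, each of $\Theta(\log N)$ bits, is spread over machines that have $s=\Theta(N^\delta)$ words of memory each and $O(N^{1+\gamma})$ words altogether. In one round, every machine computes locally and then sends and receives at most $s$ words. The output is also left spread over the machines. The parallel time is the number of rounds.
\end{definition}

\subsection{Our Results}

Let $G=(V,E)$ be an undirected graph, with $n=|V|$ and $N=|V|+|E|$. Let $D\ge2$ be an upper bound on the diameters of its components; the algorithm does not know $D$. The connectivity problem asks for colors $\col(v)$ such that two vertices get the same color exactly when they are connected.

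\begin{theorem}[Connectivity in $\MPC$, restatement of Theorem~\ref{thm:formal}]\label{thm:intro}
Let $\gamma\in[0,2]$, and let $\delta\in(0,1)$ be a constant. Connectivity has a randomized $(\gamma,\delta)$-$\MPC$ algorithm with parallel time
\[
O(\log D+\Lambda),\qquad\text{where }\Lambda=\log\frac{\log n}{\log(N^{1+\gamma}/n)}.
\]
It outputs a correct coloring with probability at least $0.98$, and otherwise outputs {\rm FAIL}.
\end{theorem}

Logarithms are to base $2$, and in time bounds each is read as at least $1$. Thus $\log D+\Lambda$ is both $O(\Lambda\log D)$ and $O(\log n)$. So Theorem~\ref{thm:intro} contains the main theorem of \cite[Theorem 1.2]{asswz18}, which is the same statement with time $O(\min(\Lambda\log D,\log n))$. The only results we use without proof are the standard $\MPC$ primitives of sorting, prefix sums and predecessor search.

\begin{remark}
The additive bound is due to \cite{bdelm19}, who prove it with high probability. Our contribution is the algorithm and its analysis. We do not recover the high-probability, PRAM or deterministic guarantees of the later papers, and we do not treat the spanning forest extensions of \cite{asswz18}.
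\end{remark}

\subsection{Our Techniques}

\paragraph{Levels fixed in advance:}
We sample sets $V=A_0\supseteq A_1\supseteq\cdots$, keeping each vertex of $A_i$ with probability $p_i$. The level of a vertex is the index of the last set containing it. A vertex that sees a higher neighbor takes it as a parent. Until then, it keeps joining its neighbors of equal level to one another. A vertex of level $i$ should meet about $1/p_i$ members of $A_i$ before it meets one of $A_{i+1}$, so level $i$ should create about $|A_i|/p_i^2$ edges. We choose the $p_i$ so that these numbers decrease geometrically.

\paragraph{Moving only the lower endpoint:}
This estimate requires that the order in which a vertex meets the members of $A_i$ be independent of $A_{i+1}$. We ensure this by the way edges follow parent pointers: only an endpoint of minimum level moves. Everything below level $i$ then evolves in the same way whatever $A_{i+1}$ is.

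\paragraph{Weighted paths:}
Give weight $2^{-i}$ to a vertex of level $i$. In one iteration, two consecutive edges of a path either merge into one, or lose a constant fraction of their weight because an endpoint moves up. With $L$ levels, the weight starts at $O(D)$ and stays above $2^{-L}$. This gives $O(\log D+L)$ iterations for every assignment of levels.

\paragraph{Relation to earlier work:}
Combining graph squaring with a doubly exponential sampling schedule is the idea of \cite{asswz18}. The closest algorithms to ours are those of \cite{bdelm19,ltz20}. From them we take the use of levels, squaring within a level, linking to a higher neighbor, and following a path with a potential exponential in the level. The presampled hierarchy and the geometric estimate are those of Thorup and Zwick's bunches \cite{tz05}. Searching until a vertex of better random rank appears is also used for connectivity in the stronger adaptive $\MPC$ model \cite{bdelms20}. Advancing only the lower endpoint is familiar from Rem's union-find algorithm \cite{d76} and from randomized linking \cite{gklt14}, and it resembles the small-star operation of \cite{klmrv14}.

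The combination removes several parts of the earlier proofs. From \cite{asswz18}, it removes the nested loops, the truncated broadcast, the concentration bounds for leader selection, the deletion of small components and the separate analysis of sparse graphs. From \cite{bdelm19,ltz20}, it removes the budgets, the tests for exceeding them, all changes of level, and the preliminary algorithm that shrinks the vertex set by a polylogarithmic factor. Their coin-passing analysis becomes an inequality about a single iteration (Lemma~\ref{lem:chain}). The one step we add is the independence argument in Theorem~\ref{thm:space}.

\subsection{Roadmap}

Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:not} fixes notation. Section~\ref{sec:gc} proves correctness and bounds the iterations and the space. Section~\ref{sec:mpc} gives the $\MPC$ implementation.

\section{A Batch Algorithm for Connectivity}\label{sec:alg}

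Let $M\ge 8N$ be a space parameter, and put
\[
p_0=(n/M)^{1/3},\qquad p_{i+1}=p_i^{4/3}.
\]
The algorithm keeps a set $H$ of undirected edges on $V$, with loops allowed, and a parent pointer $\p(v)$ for each vertex. A vertex $v$ is a {\em root} if $\p(v)=v$. Neighbors are always taken in $H$, and $S(v)$ is the set of neighbors of $v$ that have the same level as $v$. ``Higher'' refers to levels, and ``smallest'' to vertex names. Each step acts on all vertices or edges simultaneously.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
Connectivity:
\begin{itemize}
\item \textbf{Levels:} Let $A_0=V$, and put each vertex of $A_i$ into $A_{i+1}$ independently with probability $p_i$. The level of $v$ is $\ell(v)=\max\{i\mid v\in A_i\}$.
\item \textbf{Initialization:} Let $H$ be $E$ together with a loop at every vertex. Every vertex is a root.
\item \textbf{Repeat} until an iteration ends with the same $H$ as it began with:
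\begin{enumerate}
\item \Link: Each root that has a higher neighbor makes the smallest one its parent.
\item \Sq: Each remaining root $v$ adds to $H$ all edges $xy$ with $x,y\in S(v)$.
\item \Lift: In each edge, every endpoint of minimum level is replaced by its parent.
\end{enumerate}
\item \textbf{Output:} $\col(v)=\min S(r)$, where $r$ is the root reached from $v$ by parent pointers.
\end{itemize}
\end{minipage}}
\medskip

Explicitly, \Lift{} turns $\{x,y\}$ into $\{\p(x),y\}$ if $\ell(x)<\ell(y)$, and into $\{\p(x),\p(y)\}$ if $\ell(x)=\ell(y)$.

We need two properties of the probabilities:
\begin{equation}\label{eq:p}
\E|A_i|=Mp_i^3\qquad\text{and}\qquad\sum_{i\ge0}p_i\le\frac52 .
\end{equation}
The first follows by induction from $p_{i+1}^3=p_i\cdot p_i^3$. The second holds because $p_0\le1/2$, and hence $p_{i+1}\le2^{-1/3}p_i\le0.8\,p_i$.

\section{Notations}\label{sec:not}

For the analysis, we let the loop run forever and number its iterations $t=0,1,\dots$. Let $H_t$ and $S_t(v)$ be the values of $H$ and $S(v)$ at the start of iteration $t$. Let $R_t$ be the set of roots {\em after} the \Link{} step of iteration $t$, so that $R_0\supseteq R_1\supseteq\cdots$. An edge of $H_t$ is {\em settled} if both its endpoints are in $R_t$. The level of an edge is the minimum level of its endpoints. A vertex is {\em top} if no vertex in its component of $G$ is higher.

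The following are immediate from the three steps.

\begin{fact}\label{fac:basic}
\leavevmode
\begin{enumerate}
\item A non-root has a higher parent, which never changes. So the pointers form a forest, each root is the highest vertex of its tree, and trees only merge.
\item Every tree and every edge of $H$ lies within one component of $G$. So top vertices are always roots.
\item A vertex of $R_t$ has no higher neighbor in $H_t$. So the endpoints of a settled edge have equal levels, and an unsettled edge has a non-root endpoint of minimum level.
\item \Lift{} does not move an edge between roots. So a root keeps its loop, and $v\in S_t(v)$ for $v\in R_t$.
\end{enumerate}
\end{fact}

\section{Graph Connectivity}\label{sec:gc}

\subsection{Correctness and Number of Iterations}

In this subsection the levels are arbitrary.

\begin{definition}[Chain]
A chain from $u$ to $z$ at time $t$ is a nonempty sequence $x_1y_1,\dots,x_ky_k$ of edges of $H_t$ such that each of the pairs $(u,x_1),(y_1,x_2),\dots,(y_{k-1},x_k),(y_k,z)$ lies in one tree after the \Link{} step of iteration $t$. The weight of an edge $xy$ is $2^{-\ell(x)}+2^{-\ell(y)}$, and the weight of a chain is the sum of the weights of its $k$ edges.
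\end{definition}

\begin{lemma}\label{lem:chain}
Suppose a chain from $u$ to $z$ at time $t$ has weight $w$ and is not a single settled edge. Then some chain from $u$ to $z$ at time $t+1$ has weight at most $\frac{23}{24}w$.
\end{lemma}

\begin{proof}
Lifting all its edges gives a chain at time $t+1$, since each endpoint stays in its own tree. No edge gains weight. An unsettled edge loses at least $1/4$ of its weight, because an endpoint carrying at least half of that weight moves to a higher level. This proves the lemma for a chain of one edge.

Next we show that any two consecutive edges can be made to lose $1/12$ of their total weight.
\begin{itemize}
\item If neither is settled, they lose at least $1/4$.
\item Suppose exactly one is settled, with level $i$ and weight $2\cdot2^{-i}$. The other has an endpoint in a tree whose root has level $i$, so it weighs at least $2^{-i}$. It thus carries at least $1/3$ of the total, and it loses at least $1/4$ of that.
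\item If both are settled, their inner endpoints are roots of one tree, hence the same vertex $v$. So the edges are $xv$ and $vy$ for roots $x,y\in S_t(v)$. \Sq{} adds $xy$ and \Lift{} leaves it in place. Using $xy$ in place of the two edges halves their weight.
\end{itemize}
If the chain has an odd number of edges, set aside the lighter of the first and the last. The other edges weigh at least $w/2$. Splitting them into consecutive pairs saves at least $w/24$.
\end{proof}

\begin{theorem}[Correctness and total iterations]\label{thm:time}
If all levels are less than $L$, the algorithm stops after $O(\log D+L)$ iterations, and $\col(v)$ is the smallest top vertex in the component of $v$.
\end{theorem}

\begin{proof}
Let $T=\lceil17(\log D+L)\rceil$. Take a vertex $u$ and a top vertex $z$ of its component. A shortest path, or the loop if $u=z$, is a chain from $u$ to $z$ at time $0$ of weight at most $2D$. Since $(23/24)^{17}<1/2$, applying Lemma~\ref{lem:chain} $T$ times would give a chain of weight at most $2\cdot2^{-L}$, which is lighter than any edge. So at some time before $T$ the chain is a single settled edge. This edge joins the root of $u$ to $z$. Hence the root of $u$ is top, and the edge stays in $H$ forever.

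Let $H^*$ consist of all edges, including loops, between top vertices of the same component. We have shown that for $t\ge T$ the roots are exactly the top vertices and $H_t\supseteq H^*$. From then on \Sq{} adds nothing, and \Lift{} raises the level of every edge outside $H^*$. So $H_t=H^*$ for all $t\ge T+L$, and the algorithm stops within $T+L+1$ iterations.

Finally, if $H_{t+1}=H_t$, then the next \Link{} step does nothing, and the state never changes again. So whenever the algorithm stops, $H=H^*$ and the roots are the top vertices. The output is then as claimed.
\end{proof}

\subsection{Total Space}

Let $d(v)=\max\{|S_t(v)|\mid v\in R_t\}$, with $d(v)=0$ if $v\notin R_0$, and let $X=\sum_{v\in V}d(v)^2$. For $v\in A_i$, let $I^i_t(v)$ be the set of $u\in A_i$ such that the \Lift{} step of iteration $t$ turns some edge of level less than $i$ into $uv$. These are the neighbors that reach $v$ from below.

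\begin{lemma}\label{lem:grow}
If $v\in R_{t+1}$ has level $i$, then $S_t(v)\subseteq R_t$ and
\[
S_{t+1}(v)=I^i_t(v)\cup\bigcup_{u\in S_t(v)}S_t(u).
\]
\end{lemma}

\begin{proof}
Just before the \Lift{} step of iteration $t$, every level-$i$ neighbor of $v$ is a root. Otherwise \Lift{} would give $v$ a higher neighbor, contradicting $v\in R_{t+1}$. In particular $S_t(v)\subseteq R_t$. So the roots $u$ with $v\in S_t(u)$ are exactly the members of $S_t(v)$, and after \Sq{} the level-$i$ neighbors of $v$ form the set $\bigcup_{u\in S_t(v)}S_t(u)$. \Lift{} keeps the edges from $v$ to all of them.

For any other $u\in S_{t+1}(v)$, an endpoint of $uv$ has just moved up to level $i$, so $u\in I^i_t(v)$. Conversely $I^i_t(v)\subseteq S_{t+1}(v)$, since $v$ has no higher neighbor in $H_{t+1}$.
\end{proof}

\begin{theorem}[Total space]\label{thm:space}
\leavevmode
\begin{enumerate}
\item At all times $|H|\le N+X$.
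\item $\E X\le5M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For property 1, note that $|H_0|\le N$ and only \Sq{} can increase $|H|$. Let $v\in R_{t+1}$. By Lemma~\ref{lem:grow}, $S_t(v)\subseteq S_{t+1}(v)$, and the edges that $v$ placed inside $S_t(v)$ in iteration $t$ join roots, so they are still in $H_{t+1}$. Thus $v$ adds at most $|S_{t+1}(v)|^2-|S_t(v)|^2$ new edges in iteration $t+1$. Summing, it adds at most $d(v)^2$ edges over the whole run.

For property 2, fix $i$ and condition on $A_0,\dots,A_i$. Call a vertex or an edge {\em low} if its level is less than $i$. By induction over the steps, the conditioning determines the low edges and the parents of the low vertices at all times:
\begin{itemize}
\item \Link{} at a low vertex reads only low edges, and asks only which of its neighbors are higher than itself. All vertices of $A_i$ are higher, whatever their levels.
\item The low edges added by \Sq{} are those added by low roots, which read only low edges.
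\item \Lift{} never lowers an edge, and in a low edge it moves only low endpoints.
\end{itemize}
The conditioning therefore determines what each low edge is lifted to, and hence the sets $I^i_t(v)$. So it also determines the following subsets of $A_i$, defined for all $v\in A_i$:
\[
B_0(v)=\{u\in A_i\mid uv\in H_0\},\qquad
B_{t+1}(v)=I^i_t(v)\cup\bigcup_{u\in B_t(v)}B_t(u).
\]
They satisfy $v\in B_0(v)\subseteq B_1(v)\subseteq\cdots$. Moreover, $S_t(v)=B_t(v)$ for every $v\in R_t$ of level $i$. For $t=0$ this holds because $v$ has no higher neighbor, and the induction step is Lemma~\ref{lem:grow}.

Now fix $v\in A_i$ and $k\ge1$. If $\ell(v)=i$ and $d(v)\ge k$, then some $B_t(v)$ has at least $k$ elements, all of level $i$. So the first of the sets $B_t(v)$ to have at least $k$ elements is disjoint from $A_{i+1}$. That set is determined by the conditioning, and each of its elements enters $A_{i+1}$ independently with probability $p_i$. Hence
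\[
\Pr\big(\ell(v)=i\text{ and }d(v)\ge k\mid A_0,\dots,A_i\big)\le(1-p_i)^k .
\]
Writing $d(v)^2=\sum_{k=1}^{d(v)}(2k-1)$ and using \eqref{eq:p}, we get
\[
\E X\le\sum_{i\ge0}\E|A_i|\sum_{k\ge1}(2k-1)(1-p_i)^k\le\sum_{i\ge0}Mp_i^3\cdot\frac{2}{p_i^2}\le5M.\qedhere
\]
\end{proof}

\section{Implementation in the MPC Model}\label{sec:mpc}

\subsection{Basic MPC Algorithms}

\begin{theorem}[\cite{g99,gsz11}; see also {\cite[Section 2.2]{cc22}}]\label{thm:prim}
Let $\epsilon\in(0,1)$ be a constant. With $\Theta(K^\epsilon)$ words per machine and $O(K)$ words in total, each of the following tasks on a sequence of at most $K$ items of $O(1)$ words takes $O(1)$ rounds deterministically: sorting, computing prefix sums, and predecessor search, in which every item learns the last marked item before it.
\end{theorem}

These primitives answer $O(K)$ simultaneous {\em lookups} in a table of size $O(K)$: sort the entries and the queries by key, with entries first, and run predecessor search. Together with lookups, they also remove duplicates, and find the size and the minimum of each group of items sharing a key and the rank of each item in its group.

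\subsection{Graph Connectivity}

\begin{theorem}\label{thm:formal}
Let $\gamma\in[0,2]$, let $\delta\in(0,1)$ be a constant, and put $M=8N^{1+\gamma}$. Connectivity has a randomized $(\gamma,\delta)$-$\MPC$ algorithm with parallel time
\[
O\big(\log D+\log(2+\log_{M/n}n)\big)=O(\log D+\Lambda).
\]
It outputs a correct coloring with probability at least $0.98$, and otherwise outputs {\rm FAIL}.
\end{theorem}

\begin{proof}
Let $L$ be the least integer with $Mp_L^3\le1/100$. Since $p_i^3=(n/M)^{(4/3)^i}$ and $M/n\ge8$,
\[
L=\big\lceil\log_{4/3}\log_{M/n}(100M)\big\rceil\le\big\lceil\log_{4/3}(4+\log_{M/n}n)\big\rceil .
\]
Run the algorithm of Section~\ref{sec:alg}, sampling only $A_1,\dots,A_L$. Output FAIL if $A_L\ne\emptyset$, or if just before some \Sq{} step
\[
|H|+\sum_{\text{roots }v}|S(v)|^2>2001M .
\]
The first event has probability at most $\E|A_L|\le0.01$. By Theorem~\ref{thm:space}, the left side above is at most $N+2X$. So the second event implies $X>1000M$, which has probability at most $0.005$ by Markov's inequality.\footnote{If only fair coins are available, round each $p_i$ to $O(\log N)$ bits. There are at most $nL$ tosses, so this can be made to change the failure probability by less than the remaining $0.005$.} By Theorem~\ref{thm:time}, every run has $O(\log D+L)$ iterations, and every run that does not fail is correct.

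It remains to perform an iteration in $O(1)$ rounds. We use Theorem~\ref{thm:prim} with $K=\Theta(M)$ and $\epsilon=\delta/(1+\gamma)$. Store $\ell$ and $\p$ as tables, and store each edge of $H$ in both directions. \Link{} consists of lookups and a minimum over the higher neighbors of each root. \Lift{} consists of lookups and duplicate removal. The stopping test compares two sorted lists.

For \Sq{}, group the pairs $(v,u)$ with $v$ a root and $u\in S(v)$ by $v$. This gives the sizes $s_v=|S(v)|$, and a table that lists each $S(v)$ by rank. Prefix sums of the numbers $s_v^2$ evaluate the failure test. If it is passed, they assign to each root an interval of $s_v^2$ slots in an array of length $O(M)$, spread evenly over the machines. Each slot finds its interval by sorting and predecessor search. It writes its offset in the interval as $as_v+b$ with $0\le a,b<s_v$, looks up the elements of $S(v)$ of ranks $a$ and $b$, and creates the edge between them. Duplicates are then removed. No neighborhood has to fit on one machine.

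At the end, every vertex reaches its root $r$ by at most $L$ successive lookups, and then looks up $\min S(r)$. The total space is $O(M)=O(N^{1+\gamma})$, and the parallel time is $O(\log D+L)$.
\end{proof}

\end{document}
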